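\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{theorem,cite}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\prf}{\textsl{Proof:}\ }
\newcommand{\finprf}{\null\hfill{\rule{5pt}{5pt}}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Rc}{\check R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\LARGE\sffamily A general two-parameter Baxterisation\\[1ex] and its obstructions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
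\end{center}
\vspace{8mm}

\begin{abstract}
We determine which families $h(x)$ of matrices on $\CC^m\otimes\CC^m$ can be Baxterised into a regular $R$-matrix with two independent spectral parameters.
The first $m^4$ relations of an explicit hierarchy are always necessary and sufficient.
If the Hamiltonians are diagonalisable on one periodic chain of at least five sites, the first relation suffices. It is the generalised Reshetikhin condition, which extends the defining relation of the braid-like algebra $\cS_n$.
With no hypothesis on $h$, at least $(m^2-1)/8$ relations of the hierarchy are needed.
We also construct a Hamiltonian that obeys the ordinary Reshetikhin condition and comes from no regular $R$-matrix, of difference form or not.
\end{abstract}

\section*{Introduction}

A Baxterisation, in the sense of Jones \cite{Jones}, turns generators obeying a few algebraic relations into a solution of the Yang--Baxter equation (YBE) with spectral parameters.
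Crampe, Frappat, Ragoucy and Vanicat \cite{CFRV} found one in which the two spectral parameters are independent.
Their main theorem states that $(1-y\sigma_i)(1-x\sigma_i)^{-1}$ solves the braided YBE in the algebra $\cS_n$, defined by locality and by the cubic relation $[\sigma_{i+1}\sigma_i,\sigma_i+\sigma_{i+1}]=0$.
Further algebras were obtained in \cite{CRV}, each for a particular ansatz, and that paper asks for a structure containing them all.

One can dispense with any ansatz by taking the Hamiltonian density $h$ as the generator.
For $R$-matrices of difference form, the YBE imposes on $h$ a cubic relation, the Reshetikhin condition, which was conjectured to be sufficient in the 1980s \cite{KS,JM}; see \cite{Zhang} for a recent discussion.
Hokkyo \cite{Hokkyo} proved that, for Hermitian $h$, it makes all the boost-generated charges commute.
Sanatani, Shiraishi and Ishii \cite{SSI} then proved that it yields an $R$-matrix of difference form, provided the Hamiltonian is diagonalisable on all sufficiently long chains.

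With two independent spectral parameters, $h$ becomes a function $h(x)$ and the cubic relation acquires derivative terms \cite{LZMG,dLPPRR}.
This generalised condition is the basis of the classifications in \cite{dLPPRR,CdL}. It has been believed to be sufficient, also for the non-diagonalisable models of \cite{CdL}.
Hokkyo's result on charges covers Hermitian families, but the existence of the $R$-matrix is left as an open problem in \cite{SSI}.
On the negative side, some non-Hermitian bosonic chains, whose local spaces are infinite dimensional, have a three-site charge and no higher one \cite{YS}.

The main result of this paper (theorem \ref{th:main}) solves the two-parameter problem.
We attach to any $h(x)$ a canonical candidate $\Rc(x,y)$ and a hierarchy of relations.
In local dimension $m$, an $R$-matrix exists if and only if the first $m^4$ relations hold, and it is then the candidate.
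The cubic relation alone is enough under a semisimplicity hypothesis on a single short chain.
The Baxterisation of \cite{CFRV} and the existence theorem of \cite{SSI} are special cases.
We then show that the hypothesis cannot be dropped.
The number of relations needed grows at least quadratically with $m$, and exceeds one for $m\geq3$ (theorem \ref{th:lower}).
Moreover, a Hamiltonian may satisfy the Reshetikhin condition without being the Hamiltonian of any regular $R$-matrix (theorem \ref{th:six}).

\section{Baxterisation of an arbitrary density}

\subsection{Definition of the relations}

Let $V=\CC^m$ with $m\geq2$, and let $\cD$ be an open disc in $\CC$, or $\CC$ itself.
For $A\in\End(V^{\otimes k})$, we write $A_i$ for $A$ acting on the sites $i,\dots,i+k-1$ of a chain.
On a periodic chain of $L\geq k$ sites we set $\Sigma_L(A)=\sum_{i=1}^LA_i$.
The partial trace over site $j$ is $\tr_j$.
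We start with some elementary facts.

\begin{lem}\label{lem:loc}\
\begin{itemize}
\item[(i)] If $A\in\End(V^{\otimes k})$ satisfies $A_1=A_2$ on $V^{\otimes(k+1)}$, then $A$ is scalar.
\item[(ii)] If $O\in\End(V^{\otimes2})$ and $\Sigma_L(O)=0$ for some $L\geq3$, then $O=A\otimes\II-\II\otimes A$ for some $A\in\End(V)$.
\item[(iii)] Let $Z\in\End(V^{\otimes3})$ with $\tr_3Z=0$. If $\Sigma_L(Z)=0$ for one $L\geq5$, or for both $L=3$ and $L=4$, then $Z=0$.
\end{itemize}
\end{lem}
\prf
The splitting $\End(V)=\CC\II\oplus\mathfrak{sl}(V)$ decomposes an operator on a chain uniquely into components labelled by their support, the set of sites carrying $\mathfrak{sl}(V)$.

For (i), if $A$ had a non-empty support, the leftmost site occurring in the supports of $A_1$ would not occur in those of $A_2$.
For (ii), the $L$ translates of $\{1,2\}$ are distinct, so that component vanishes. The scalar component vanishes too, and the two one-site components are opposite.

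In (iii), the possible supports of $Z$ are $\{3\}$, $\{2,3\}$, $\{1,3\}$ and $\{1,2,3\}$.
For $L\geq5$, their $4L$ translates are distinct.
For $L=4$, the only coincidences are among the translates of $\{1,3\}$, so the other three components vanish.
The remaining one vanishes because the translates of $\{1,3\}$ are distinct for $L=3$.
\finprf

\begin{defi}
A density is a holomorphic map $h:\cD\to\End(V\otimes V)$. Its Hamiltonians are $H_L(x)=\Sigma_L(h(x))$.
A Baxterisation of $h$ is a holomorphic function $\Rc(x,y)\in\End(V\otimes V)$, defined near the diagonal of $\cD\times\cD$, such that
\begin{equation}\label{eq:reg}
\Rc(y,y)=\II\,,\qquad \partial_x\Rc(x,y)\big|_{x=y}=h(y)\,,
\end{equation}
and such that, for $x,y,z$ close to each other,
\begin{equation}\label{eq:ybe}
\Rc_1(x,y)\Rc_2(x,z)\Rc_1(y,z)=\Rc_2(y,z)\Rc_1(x,z)\Rc_2(x,y)\,.
\end{equation}
\end{defi}
Every regular holomorphic solution of the braided YBE is thus a Baxterisation of its own density.

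For any $\Rc$ obeying \eqref{eq:reg}, let $F(x,y,z)$ be the left-hand side of \eqref{eq:ybe} minus its right-hand side.
With $\Rc=\Rc(x,y)$, we also define
\begin{equation}\label{eq:G}
G(x,y)=\Rc_2^{-1}\big(h_1(x)\Rc_2+\partial_x\Rc_2\big)-\big(\Rc_1h_2(x)+\partial_x\Rc_1\big)\Rc_1^{-1}\,.
\end{equation}
Then
\begin{equation}\label{eq:FG}
\partial_xF(x,y,z)\big|_{x=y}=\Rc_2(y,z)\,G(y,z)\,\Rc_1(y,z)\,,
\end{equation}
and $G=0$ is the Sutherland equation \cite{Suth}. This equation is overdetermined.
Following an idea of Kennedy \cite{Ken}, we solve only a partial trace of it.

\begin{prop}\label{prop:can}
For any density $h$, the system
\begin{equation}\label{eq:ode}
\tr_3G(x,y)=0\,,\qquad \tr\big(\Rc^{-1}\partial_x\Rc\big)=\tr h(x)\,,\qquad \Rc(y,y)=\II
\end{equation}
has a unique holomorphic solution near the diagonal. This solution satisfies \eqref{eq:reg}. We call it the canonical matrix of $h$.
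\end{prop}
\prf
For an invertible $M\in\End(V\otimes V)$, consider the linear map
\[
\Lambda_M(Y)=\Big(\tr_3\big(Y_1M_1^{-1}-M_2^{-1}Y_2\big)\,,\ \tr(M^{-1}Y)\Big)
\]
from $\End(V\otimes V)$ to $\mathfrak{sl}(V\otimes V)\oplus\CC$. These two spaces have the same dimension.
The differential equations in \eqref{eq:ode} read
\begin{equation}\label{eq:ode2}
\Lambda_{\Rc}(\partial_x\Rc)=\Big(\tr_3\big(\Rc_2^{-1}h_1(x)\Rc_2-\Rc_1h_2(x)\Rc_1^{-1}\big)\,,\ \tr h(x)\Big),
\end{equation}
and the right-hand side lies in $\mathfrak{sl}(V\otimes V)\oplus\CC$.
If $\Lambda_\II(Y)=0$, parts (iii) and (i) of lemma \ref{lem:loc} show that $Y_1=Y_2$ and that $Y$ is scalar. Since $\tr Y=0$, we get $Y=0$.
Hence $\Lambda_M$ is invertible for $M$ near $\II$, and \eqref{eq:ode2} is a holomorphic differential equation in normal form.
Cauchy's theorem gives a unique solution, holomorphic in $(x,y)$.
At $x=y$, the right-hand side of \eqref{eq:ode2} is $\Lambda_\II(h(y))$, which gives \eqref{eq:reg}.
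\finprf

For the canonical matrix, we expand
\begin{equation}\label{eq:Z}
G(x,y)=\sum_{k\geq1}(x-y)^{k-1}Z^{(k)}(y)\,,\qquad \tr_3Z^{(k)}=0\,.
\end{equation}
Solving \eqref{eq:ode2} order by order gives the entries of $Z^{(k)}$ as polynomials in the entries of $h,h',h'',\dots$, with coefficients depending only on $m$.
Our hierarchy consists of the relations $Z^{(3)}=0$, $Z^{(5)}=0$, $Z^{(7)}=0,\dots$, each understood as an identity on $\cD$.
The first one is the generalised Reshetikhin condition of \cite{LZMG,dLPPRR}.

\begin{prop}\label{prop:cubic}
Define
\[
K=[h_1+h_2,[h_1,h_2]]+[h_1,h_2']+[h_2,h_1']+\tfrac12[h_1,h_1']+\tfrac12[h_2,h_2']\,.
\]
Then $Z^{(3)}=0$ if and only if, for each $x\in\cD$, there is $X(x)\in\End(V\otimes V)$ with
\begin{equation}\label{eq:cubic}
K(x)=X_1(x)-X_2(x)\,.
\end{equation}
\end{prop}
\prf
Appendix \ref{app} shows that $Z^{(3)}=-\frac12K+Y_1-Y_2$ for a two-site operator $Y$. So $Z^{(3)}=0$ implies \eqref{eq:cubic}.
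Conversely, \eqref{eq:cubic} gives $\Sigma_5(Z^{(3)})=0$, and lemma \ref{lem:loc}(iii) applies.
\finprf
For constant $h$, relation \eqref{eq:cubic} is the ordinary Reshetikhin condition.

\subsection{Baxterisation}

We can now state the main result, which is proved in section \ref{sec:proof}.

\begin{thm}\label{th:main}
Let $h$ be a density on $\CC^m\otimes\CC^m$ and let $\Rc$ be its canonical matrix.
\begin{itemize}
\item[(i)] The density $h$ has a Baxterisation if and only if
\begin{equation}\label{eq:finite}
Z^{(3)}=Z^{(5)}=\dots=Z^{(2m^4+1)}=0\,.
\end{equation}
\item[(ii)] Assume that, for one length $L\geq5$, at least one of the following holds:
\begin{itemize}
\item[(a)] the set of $x$ for which $H_L(x)$ is diagonalisable has an accumulation point in $\cD$;
\item[(b)] for one $x_0\in\cD$, no non-zero nilpotent operator of the form $\Sigma_L(Z)$, with $Z\in\End(V^{\otimes3})$, commutes with $H_L(x_0)$.
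\end{itemize}
Then $h$ has a Baxterisation if and only if the cubic relation \eqref{eq:cubic} holds.
\item[(iii)] If $h$ has a Baxterisation, then $\Rc$ is one, and any other is $\Rc$ times a scalar function. Moreover $\Rc(x,y)\Rc(y,x)=\II$, and $\Rc/\tr\Rc$ extends to a meromorphic solution of \eqref{eq:ybe} on the whole of $\cD\times\cD$.
\end{itemize}
\end{thm}

Hypothesis (a) holds as soon as $h(x)$ is Hermitian on a real interval.
Hypothesis (b) is checked at a single point and makes no reference to diagonalisability.

For constant $h$, the system \eqref{eq:ode} is autonomous, so $\Rc$ depends only on $x-y$.
Taking $\cD=\CC$ and clearing the poles with an entire scalar function, we recover the theorem of \cite{SSI}, with diagonalisability now required for one length only.

Note also that $G$ does not change when $\Rc$ is multiplied by a scalar function.
The theorem therefore shows that a solution of the Sutherland equation obeying \eqref{eq:reg} always satisfies the YBE.
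This is verified case by case in \cite{dLPPRR,CdL}.

\subsection{Link with the algebra $\cS_n$}

Take $S\in\End(V\otimes V)$ and $h(x)=S(\II-xS)^{-1}$ on a small disc around $0$. Then $h'=h^2$, and one finds
\[
K=2\,[h_2h_1\,,\,h_1+h_2]\,.
\]
For this density, the defining relation of $\cS_n$ is thus the case $X=0$ of \eqref{eq:cubic}.
The matrix $\Rc=(\II-yS)(\II-xS)^{-1}=\II+(x-y)h(x)$ satisfies $\partial_x\Rc=h(x)\Rc=\Rc\,h(x)$, whence
\[
\Rc_2\,G\,\Rc_1=[h_1(x)+h_2(x)\,,\,\Rc_2\Rc_1]=-\tfrac12(x-y)^2K(x)\,.
\]
If $[S_2S_1,S_1+S_2]=0$, then $K(x)=0$ for all $x$, because M\"obius maps preserve this relation \cite[proposition 1.2]{CFRV}.
In that case $\Rc$ is the canonical matrix and all the $Z^{(k)}$ vanish. Theorem \ref{th:main} then gives the Baxterisation of \cite{CFRV}.

The restriction to tensor products loses nothing here.
Given a finite dimensional representation of $\cS_3$ on $W$, let $V=\CC\oplus W$, let $\pi$ be the projector onto $\CC$, and set $S=\pi\otimes\sigma_1+\sigma_2\otimes\pi$, the $\sigma_i$ being extended by zero.
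Then $S_1$ and $S_2$ act as $\sigma_1$ and $\sigma_2$ on $\CC\otimes W\otimes\CC$, and they commute on the other seven summands of $V^{\otimes3}$.
The algebra $\cS_3$ is graded with finite dimensional components, so these representations separate its elements.
The YBE in the abstract algebra follows.

\section{Proof of the main theorem\label{sec:proof}}

In this section $\Rc$ is the canonical matrix of $h$. We study the lowest order at which it fails to satisfy the YBE.

\subsection{The first obstruction}

Assume that $F$ is not identically zero.
Expand $F(z+u+v,z+v,z)$ into homogeneous polynomials in $(u,v)$, whose coefficients are holomorphic in $z\in\cD$.
Let $N$ be the lowest degree whose term $f(u,v;z)$ does not vanish identically in $u$, $v$ and $z$.

The lower terms vanish for all $z$. Therefore, at any point $p\in\cD$,
\begin{equation}\label{eq:lead}
F(x,y,z)=f(x-y,y-z;p)+\big(\text{terms of degree}>N\text{ in }x-p,\ y-p,\ z-p\big).
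\end{equation}
In other words, the leading defect has difference form even though $\Rc$ does not.
This lets us use the four-site cocycle argument given in \cite{SSI} for matrices of difference form.

\begin{lem}\label{lem:cocycle}
One has $Z^{(k)}=0$ for $k<N$, and
\begin{equation}\label{eq:f}
f(u,v;z)=\frac{(u+v)^N-u^N-v^N}{N}\;Z^{(N)}(z)\,.
\end{equation}
In particular, $Z^{(N)}$ is not identically zero.
\end{lem}
\prf
Relation \eqref{eq:FG} gives the first claim, together with $\partial_uf(0,v;z)=v^{N-1}Z^{(N)}(z)$.

Fix $p\in\cD$ and drop it from the notation. On four sites, write $i^{ab}$ for $\Rc_i(x_a,x_b)$.
In the two sequences below, each arrow replaces the underlined left-hand side of a YBE by its right-hand side, and possibly reorders commuting factors:
\begin{align*}
&\underline{1^{12}2^{13}1^{23}}\,3^{14}2^{24}1^{34}
\to 2^{23}1^{13}\,\underline{2^{12}3^{14}2^{24}}\,1^{34}
\to 2^{23}3^{24}\,\underline{1^{13}2^{14}1^{34}}\,3^{12}\\
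&\hspace{25mm}\to\underline{2^{23}3^{24}2^{34}}\,1^{14}2^{13}3^{12}
\to 3^{34}2^{24}3^{23}1^{14}2^{13}3^{12}\,,\\[1ex]
&1^{12}2^{13}3^{14}\,\underline{1^{23}2^{24}1^{34}}
\to 1^{12}\,\underline{2^{13}3^{14}2^{34}}\,1^{24}2^{23}
\to 3^{34}\,\underline{1^{12}2^{14}1^{24}}\,3^{13}2^{23}\\
&\hspace{25mm}\to 3^{34}2^{24}1^{14}\,\underline{2^{12}3^{13}2^{23}}
\to 3^{34}2^{24}3^{23}1^{14}2^{13}3^{12}\,.
\end{align*}
The two sequences start from the same operator and end at the same operator.
Expand them around $x_1=\dots=x_4=p$ and put $f^{abc}=f(x_a-x_b,x_b-x_c)$.
By \eqref{eq:lead} and regularity, each arrow subtracts one term $f_i^{abc}$ in degree $N$. Hence
\[
f^{123}_1+f^{124}_2+f^{134}_1+f^{234}_2=f^{234}_1+f^{134}_2+f^{124}_1+f^{123}_2\,.
\]
By lemma \ref{lem:loc}(i), the operator $f^{123}+f^{134}-f^{234}-f^{124}$ is scalar.
The two sides of \eqref{eq:ybe} have the same determinant, so $\tr f=0$ and this scalar is zero:
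\[
f(u,v)+f(u+v,w)=f(v,w)+f(u,v+w)\,.
\]
Differentiating with respect to $u$ at $u=0$ gives
\[
\partial_vf(v,w)=\big((v+w)^{N-1}-v^{N-1}\big)Z^{(N)}.
\]
Regularity gives $f(0,w)=0$, and integration yields \eqref{eq:f}.
\finprf

\subsection{Transfer matrices on short chains}

Let $L\geq3$ and let $P$ be the permutation.
To a power series $\cL(s)$ with coefficients in $\End(V\otimes V)$ and $\cL(0)=\II$, we attach
\[
t(s)=\tr_a\big(\cL_{a1}(s)P_{a1}\cdots\cL_{aL}(s)P_{aL}\big)\,,
\]
where $a$ is an auxiliary copy of $V$ and multiple subscripts list the spaces acted on.
The operator $\cU=t(0)$ is the cyclic shift, and it commutes with $t(s)$.
Moving the permutations to the right gives
\begin{equation}\label{eq:tau}
\tau(s):=t(s)\,\cU^{-1}=\tr_a\big(\cL_{a1}\cL_{12}\cdots\cL_{L-1,L}P_{aL}\big)=\sum_{j\geq0}s^j\,\tau^{(j)}\,,
\end{equation}
with $\tau^{(0)}=\II$ and $\tau^{(1)}=\Sigma_L(\cL'(0))$.

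We now fix $z\in\cD$ and take $\cL(s)=\Rc(z+s,z)$, so that $\tau^{(1)}=H_L(z)$.

\begin{lem}\label{lem:transfer}
The integer $N$ is odd and at least $3$. For all $L\geq3$, $z\in\cD$ and $j,k\geq1$,
\begin{equation}\label{eq:comm}
[\tau^{(j)},\tau^{(k)}]=
\begin{cases}
0&\text{if }j+k<N,\\[1ex]
\displaystyle\frac{(-1)^j}{N}\binom Nj\,\Sigma_L\big(Z^{(N)}(z)\big)&\text{if }j+k=N.
\end{cases}
\end{equation}
\end{lem}
\prf
Put $x=z+s$, $y=z+r$ and $R=\Rc P$.
With two auxiliary spaces $a,b$, abbreviate $R_{ab}=R_{ab}(x,y)$, $R_{ai}=R_{ai}(x,z)$ and $R_{bi}=R_{bi}(y,z)$.
The definition of $F$ becomes
\[
R_{ab}R_{ai}R_{bi}-R_{bi}R_{ai}R_{ab}=F_{abi}(x,y,z)\,P_{ai}\,.
\]
Pushing $R_{ab}$ through the chain, as in the usual proof of commutativity, we get
\begin{equation}\label{eq:train}
[t(s),t(r)]=\sum_{i=1}^L\tr_{ab}\Big(R_{ab}^{-1}\prod_{l<i}(R_{bl}R_{al})\;F_{abi}P_{ai}\prod_{l>i}(R_{al}R_{bl})\Big),
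\end{equation}
where the products are ordered by increasing $l$.

The right-hand side has no term of degree less than $N$ in $(s,r)$.
In degree $N$ we may replace each $R$ by $P$, and $F$ by $f=f(s-r,r;z)$.
With $C_l=P_{al}P_{bl}$ and $P_{ab}P_{ai}=C_i$, the $i$-th term becomes
\[
\tr_{ab}\big(C_1\cdots C_{i-1}\,(f_{bai}C_i)\,C_{i+1}\cdots C_L\big).
\]
The $L$ factors involve distinct sites of the chain, so they can be rotated under the trace until $f_{bai}C_i$ comes last.
With indices modulo $L$, one has
\[
C_{i-2}C_{i-1}\,f_{bai}=f_{i-2,i-1,i}\,C_{i-2}C_{i-1}\,.
\]
The $i$-th term is therefore $f_{i-2,i-1,i}\,\cU^2$. By lemma \ref{lem:cocycle},
\[
[\tau(s),\tau(r)]=\frac{s^N-(s-r)^N-r^N}{N}\,\Sigma_L\big(Z^{(N)}(z)\big)+(\text{terms of degree}>N)\,.
\]
The left-hand side vanishes at $s=0$.
For even $N$ this forces $\Sigma_L(Z^{(N)})=0$ for all $L$, contrary to lemmas \ref{lem:loc}(iii) and \ref{lem:cocycle}.
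The value $N=1$ is excluded by \eqref{eq:f}.
Comparing the coefficients of $s^jr^k$ gives \eqref{eq:comm}.
\finprf

\subsection{End of the proof}

\textsl{Necessity and uniqueness.}
Any Baxterisation of $h$ can be multiplied by a scalar function so that its determinant becomes $\exp\int_y^x\tr h$, and this preserves \eqref{eq:reg}.
By \eqref{eq:FG} it has $G=0$. It thus solves \eqref{eq:ode} and equals $\Rc$.
Hence $h$ has a Baxterisation if and only if $F=0$, and in that case all the $Z^{(k)}$ vanish.

\medskip
\textsl{Sufficiency in (i).}
Suppose $F\neq0$, and choose $z$ with $Z^{(N)}(z)\neq0$.
By lemma \ref{lem:loc}(iii), for $L=3$ or $L=4$ there is a non-zero matrix element $\langle\alpha|\Sigma_L(Z^{(N)}(z))|\beta\rangle$.
Consider the square matrix
\[
\omega_{jk}=\langle\alpha|\tau^{(j)}\tau^{(k)}|\beta\rangle-\langle\alpha|\tau^{(k)}\tau^{(j)}|\beta\rangle\,,\qquad1\leq j,k\leq N-1\,.
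\]
By \eqref{eq:comm}, its entries vanish above the antidiagonal and are non-zero on it. So its rank is $N-1$.
On the other hand, each of its two terms factors through $V^{\otimes L}$ and has rank at most $m^4$.
Therefore $N\leq2m^4+1$.
Since $N\geq3$ is odd and $Z^{(N)}\neq0$, one of the relations \eqref{eq:finite} fails.

\medskip
\textsl{Sufficiency in (ii).}
Suppose that \eqref{eq:cubic} holds and that $F\neq0$. Then $N\geq5$.
Fix $z\in\cD$, and write $H=H_L(z)$ and $Q=\Sigma_L(Z^{(N)}(z))$. By \eqref{eq:comm},
\[
Q=-[H,\tau^{(N-1)}]=\frac{2}{N-1}\,[\tau^{(2)},\tau^{(N-2)}]\,,
\]
and $H$ commutes with $\tau^{(2)}$ and $\tau^{(N-2)}$. So $Q$ lies both in the image and in the kernel of $\ad H$.

In case (a) we conclude with the double commutator argument of \cite{Hokkyo}.
When $H$ is diagonalisable, so is $\ad H$, and then $Q=0$.
By lemma \ref{lem:loc}(iii), $Z^{(N)}$ vanishes on a set with an accumulation point. It then vanishes identically, a contradiction.

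In case (b), note that $\tr Q^j=-\tr\big(Q^{j-1}[H,\tau^{(N-1)}]\big)=0$ for all $j\geq1$. Thus $Q$ is nilpotent for every $z$ (this is Jacobson's lemma).
Write $Z^{(N)}(z)=(z-x_0)^eY(z)$, with $Y$ holomorphic and $Y(x_0)\neq0$.
For $z\neq x_0$, the operator $\Sigma_L(Y(z))$ is nilpotent and commutes with $H_L(z)$, and $\tr_3Y(z)=0$.
The same holds at $x_0$ by continuity.
Lemma \ref{lem:loc}(iii) gives $\Sigma_L(Y(x_0))\neq0$, which contradicts (b).

\medskip
\textsl{Unitarity.}
Put $M(x,y)=\Rc(x,y)\Rc(y,x)$. Setting $z=x$ in \eqref{eq:ybe} gives $M_1(x,y)=M_2(y,x)$.
So $M(x,y)$ acts trivially on its first space and, exchanging $x$ and $y$, also on its second.
It is a scalar matrix of determinant $1$ which equals $\II$ on the diagonal. Hence $M=\II$.

\medskip
\textsl{Continuation.}
Let $\rho=\Rc/\tr\Rc$ and let $\cD'$ be a relatively compact disc in $\cD$.
The sets $\Omega_\delta=\{(x,y)\in\cD'\times\cD':|x-y|<\delta\}$ are convex, and $\rho$ is holomorphic on $\Omega_\delta$ for small $\delta$.
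Suppose that $\rho$ extends meromorphically to $\Omega_\delta$.
For $(x,z)\in\Omega_{2\delta}$ and $y=(x+z)/2$, consider the following linear system for $M\in\End(V\otimes V)$:
\[
\rho_1(x,y)\,M_2\,\rho_1(y,z)=\rho_2(y,z)\,M_1\,\rho_2(x,y)\,,\qquad\tr M=1\,.
\]
Its coefficients are meromorphic on $\Omega_{2\delta}$.
At a point with $x=z$ it has rank $m^4$, by lemma \ref{lem:loc}(i).
Choose $m^4$ equations that are independent at this point.
Cramer's rule gives a meromorphic solution of these equations on $\Omega_{2\delta}$, and by \eqref{eq:ybe} it equals $\rho(x,z)$ near that point.
So $\rho$ extends to $\Omega_{2\delta}$, and after finitely many steps to $\cD'\times\cD'$.
We exhaust $\cD$ by such discs. The YBE persists by analytic continuation.
\finprf

\section{The higher relations are needed}

Let $\kappa(m)$ be the least integer $\kappa$ such that $Z^{(3)}=Z^{(5)}=\dots=Z^{(2\kappa+1)}=0$ implies the existence of a Baxterisation, for every density on $\CC^m\otimes\CC^m$.
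Our lower bound on $\kappa(m)$ refines a classical fact: a matrix function can commute with its derivative although its values do not commute with each other (see \cite{Evard}).

\begin{thm}\label{th:lower}
Let $d$ be odd, with $3\leq d\leq\max(m,\lfloor m^2/4\rfloor)$.
There is a polynomial density on $\CC^m\otimes\CC^m$ with $Z^{(k)}=0$ for $k\leq d+1$ and $Z^{(d+2)}\neq0$.
Consequently, for $m\geq3$,
\[
\max\Big(2\,,\,\frac{m^2-1}{8}\Big)\ \leq\ \kappa(m)\ \leq\ m^4\,.
\]
\end{thm}
\prf
We first choose an algebra embedding $\iota:\End(\CC^d)\to\End(V\otimes V)$, not necessarily unital, such that
\begin{equation}\label{eq:iota}
[\iota(A)_1,\iota(B)_2]=0\ \text{ for all }A,B\,,\qquad\Sigma_5(\iota(A))\neq0\ \text{ for }A\neq0\,.
\end{equation}
If $d\leq m$, we view $\CC^d$ as a summand of $V$ and take $\iota(A)=\II\otimes A$.
Otherwise, we write $V=W\oplus W'$ with $\dim W=\lfloor m/2\rfloor$ and view $\CC^d$ as a summand of $W\otimes W'$. We then extend $A$ by zero, first to $W\otimes W'$ and then to the other three summands of $V\otimes V$.
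In this case both products of $\iota(A)_1$ and $\iota(B)_2$ vanish, and on $W\otimes W'\otimes W^{\otimes3}$ only the first term of $\Sigma_5(\iota(A))$ acts.
So \eqref{eq:iota} holds in both cases.

Let $v(x)$ be the column vector with entries $1,x,\dots,x^{d-1}$. Let $w(x)$ be the row vector defined by $w(x)v(y)=(y-x)^{d-1}$, and put $q(x)=v(x)w(x)$.
Since $d-1$ is even,
\[
[q(x),q(y)]=(x-y)^{d-1}\big(v(x)w(y)-v(y)w(x)\big)=(x-y)^d\,C(x,y)
\]
with $C$ polynomial.
The matrix $C(y,y)=v'(y)w(y)-v(y)w'(y)$ is non-zero, because $v$ and $v'$ are linearly independent and $w\neq0$.

Take $h=\iota(q)$, and define $E(x,y)$ by $\partial_xE=h(x)E$ and $E(y,y)=\II$. Then $E-\II$ lies in the image of $\iota$.
By \eqref{eq:iota}, the expression \eqref{eq:G} computed with $E$ in place of $\Rc$ is $\widetilde G=\big(E^{-1}h(x)E-h(x)\big)_2$. Moreover,
\begin{align*}
E^{-1}h(x)E-h(x)&=\int_y^xE(\xi,y)^{-1}\,[h(x),h(\xi)]\,E(\xi,y)\,d\xi\\
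&=\frac{(x-y)^{d+1}}{d+1}\,\iota\big(C(y,y)\big)+O\big((x-y)^{d+2}\big).
\end{align*}
So $E$ solves \eqref{eq:ode2} up to an error of order $(x-y)^{d+1}$.
It follows that $\Rc-E=(x-y)^{d+2}Y(y)+O((x-y)^{d+3})$ for some two-site operator $Y$.
Inserting this in \eqref{eq:G} gives $Z^{(k)}=0$ for $k\leq d+1$, and
\[
Z^{(d+2)}(y)=\frac1{d+1}\,\iota\big(C(y,y)\big)_2+(d+2)(Y_2-Y_1)\,.
\]
By \eqref{eq:iota}, $\Sigma_5(Z^{(d+2)})\neq0$. Thus $h$ has no Baxterisation, and $\kappa(m)\geq(d+1)/2$.
The largest admissible $d$ gives the lower bound. The upper bound is theorem \ref{th:main}(i).
\finprf

The same proof applies to $x\,q(x)$, which vanishes at $x=0$.
Diagonalisability at a single point therefore cannot replace hypothesis (a).

For $d\leq m$, the example can be made constant.
Indeed $q(x)=e^{xB}q(0)e^{-xB}$, where $B$ is the constant matrix with $v'=Bv$.
The change of basis
\[
\Rc(x,y)\ \mapsto\ (e^{-xB}\otimes e^{-yB})\,\Rc(x,y)\,(e^{yB}\otimes e^{xB})
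\]
preserves \eqref{eq:ybe} and turns the density $\II\otimes q(x)$ into $\II\otimes(q(0)+B)-B\otimes\II$.
This constant density has no Baxterisation. It satisfies the Reshetikhin condition, since $[q(0),[q(0),B]]=-[q(0),q'(0)]=0$.
This happens already for $m=3$, whereas for $m=2$ the computer-assisted classification of \cite{CdL} finds an $R$-matrix for every solution of the cubic relation.

\section{A Reshetikhin Hamiltonian without $R$-matrix}

The examples above concern a given density.
However, a Hamiltonian determines its density only up to terms $A\otimes\II-\II\otimes A$, and it belongs to many families $H_L(x)$.
One could still hope that a Hamiltonian obeying the Reshetikhin condition always comes from \textsl{some} regular $R$-matrix.
We show that this is false too.

Let $V=V^0\oplus V^1\oplus V^2\oplus V^3$, with $V^0=V^1=V^2=\CC$ and $V^3=\CC^3$, so that $m=6$.
We call $\alpha$ the colour of $V^\alpha$ and denote by $\pi_\alpha$ the projector onto $V^\alpha$.
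In terms of the matrix units $E_{ij}$ of $\End(V^3)$, extended by zero to $V$, let
\[
c_1=E_{13}-E_{21}-E_{32}\,,\qquad c_2=E_{21}+E_{32}\,,\qquad c_0=c_3=0\,.
\]
Fix a transcendental number $\theta$ and define
\begin{equation}\label{eq:h6}
h=\sum_{\alpha=1}^2\big(\pi_\alpha\otimes c_\alpha+c_\alpha\otimes\pi_\alpha\big)+\sum_{\alpha,\beta=0}^3\theta^{1+4\alpha+\beta}\,\pi_\alpha\otimes\pi_\beta\,.
\end{equation}

\begin{thm}\label{th:six}
The matrix \eqref{eq:h6} satisfies $[h_1+h_2,[h_1,h_2]]=0$.
However, for every $L\geq3$, there is no formal series $\cL(s)\in\End(V\otimes V)[[s]]$ with $\cL(0)=\II$ whose transfer matrix \eqref{eq:tau} obeys
\[
\tau^{(1)}=H_L\qquad\text{and}\qquad[H_L,\tau(s)]=0\,.
\]
In particular, $H_L$ is not the Hamiltonian, at any value of the spectral parameter, of any regular solution of \eqref{eq:ybe} on $V\otimes V$.
\end{thm}
\prf
The matrix $h$ preserves the colours of both sites. Consider three sites with given colours.
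If the middle colour is not $3$, then $h_1$ and $h_2$ act non-trivially on different sites and commute.
For the colours $(\alpha,3,\beta)$, they act on the middle site as $c_\alpha$ and $c_\beta$, up to additive scalars.
These commute unless $\{\alpha,\beta\}=\{1,2\}$, and
\[
[c_1+c_2,[c_1,c_2]]=[E_{13},[E_{13},c_2]]=-2E_{13}\,c_2\,E_{13}=0\,.
\]
This proves the first claim. We now assume that $\cL(s)$ exists and reach a contradiction in three steps.

\medskip
\textsl{Step 1: conservation laws.}
The operator $n_{\alpha\beta}=\Sigma_L(\pi_\alpha\otimes\pi_\beta)$ counts the adjacent pairs of colours $(\alpha,\beta)$.
On a sector with given colours, $H_L$ is the scalar $\sum\theta^{1+4\alpha+\beta}n_{\alpha\beta}$ plus an integer matrix, whose eigenvalues are algebraic.
As $\theta$ is transcendental, an eigenvalue of $H_L$ determines all the $n_{\alpha\beta}$.
So each $n_{\alpha\beta}$ is scalar on each generalised eigenspace of $H_L$, and therefore commutes with $\tau(s)$.

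\medskip
\textsl{Step 2: $\cL$ can be assumed to preserve colours.}
Suppose that the coefficients of $s^j$ in $\cL$ preserve the colours of both sites for $j<k$.
Let $O$ be the sum of the colour-changing blocks of the coefficient of $s^k$.
By \eqref{eq:tau}, the transfer matrix of a colour-preserving series preserves all colours. Hence so does $\tau^{(k)}-\Sigma_L(O)$.
By step 1, $\Sigma_L(O)$ commutes with the $n_{\alpha\beta}$. In particular it conserves the number of sites of each colour.

A non-zero block of $\Sigma_L(O)$ changes the colour of one site or of two adjacent sites.
By the previous remark, it must exchange two distinct adjacent colours, $(\alpha,\beta)\to(\beta,\alpha)$.
Since $L\geq3$, such a block is the corresponding block of $O$ tensored with the identity, whatever the other colours are.
If all the other sites have a colour $\gamma\notin\{\alpha,\beta\}$, the exchange changes $n_{\gamma\alpha}$ from $1$ to $0$. So this block of $O$ vanishes.

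Thus $\Sigma_L(O)=0$, and $O=A\otimes\II-\II\otimes A$ by lemma \ref{lem:loc}(ii).
The substitution $\cL\mapsto(g\otimes\II)\,\cL\,(\II\otimes g)^{-1}$ is a conjugation of $\cL P$ in the auxiliary space, so it leaves $\tau$ unchanged.
For $g=\II-s^kA$, it removes $O$ and does not affect the lower coefficients.
The composition of these substitutions for $k=1,2,\dots$ converges as a formal series, which proves the claim.

\medskip
\textsl{Step 3: a $3\times3$ computation.}
For $\alpha,\beta\in\{0,1,2\}$, let $A_\alpha(s)$ and $B_\beta(s)$ be the blocks of $\cL(s)$ on $V^\alpha\otimes V^3$ and on $V^3\otimes V^\beta$, seen as $3\times3$ matrices.
On the sector $(\alpha,3,\beta,0,\dots,0)$, formula \eqref{eq:tau} shows that $\tau(s)$ is an invertible scalar series times $g_{\alpha\beta}=A_\alpha B_\beta$.
On the same sector, $H_L$ is $c_\alpha+c_\beta$ plus a scalar. Therefore
\[
[g_{\alpha\beta}\,,\,c_\alpha+c_\beta]=0\,,\qquad g_{\alpha\beta}=\II+s\,(c_\alpha+c_\beta+\text{scalar})+O(s^2)\,.
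\]

For $\alpha=1,2$, the identity $g_{00}=g_{0\alpha}\,g_{\alpha\alpha}^{-1}\,g_{\alpha0}$ shows that $g_{00}$ commutes with $c_\alpha$.
Each of $c_1$ and $c_2$ has a cyclic vector, so its commutant consists of its polynomials.
A polynomial in $c_2$ that commutes with $E_{13}$ is scalar. Hence $g_{00}$ is scalar.

Up to a scalar factor, $g_{12}=g_{10}\,g_{00}^{-1}\,g_{02}$ is then equal to
\[
M=(\II+p\,c_1+q\,c_1^2)(\II+u\,c_2+v\,c_2^2)=
\begin{pmatrix}1&-q&p\\-p&1&-q\\q&-p&1\end{pmatrix}
\begin{pmatrix}1&0&0\\u&1&0\\v&u&1\end{pmatrix},
\]
where $p,q,u,v\in\CC[[s]]$ and $p=s+O(s^2)$.
The matrix $M$ commutes with $c_1+c_2=E_{13}$, which means that $M_{32}=M_{21}=M_{31}=0$ and $M_{11}=M_{33}$.
These four equations give
\[
u=p\,,\qquad qv=0\,,\qquad q+v=p^2\,,\qquad p\,(v-q)=0\,.
\]
Since $p\neq0$, we get $q=v$, then $q=v=0$, and finally $p=0$. This is the desired contradiction.

\medskip
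For the last claim, let $\Rc$ be a regular solution of \eqref{eq:ybe} whose Hamiltonian at the point $z$ is $H_L$.
By \eqref{eq:train}, the series $\cL(s)=\Rc(z+s,z)$ would have the properties just excluded.
\finprf

\section{Conclusion}

Theorem \ref{th:main} reduces the search for regular $R$-matrices with two spectral parameters to finitely many polynomial differential equations for the density.
In the Hermitian case, the cubic equation used in \cite{dLPPRR} is the only one.
Theorems \ref{th:lower} and \ref{th:six} show that the Reshetikhin conjecture fails when no hypothesis is made on the Hamiltonian.

Some questions remain.
We have not found the exact growth of $\kappa(m)$, which lies between $m^2$ and $m^4$ up to constants.
We do not know the smallest $m$ for which the phenomenon of theorem \ref{th:six} occurs.
Finally, the colours in that example are conserved at each site, so the model still has infinitely many local charges.
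It would be interesting to know whether a chain with finite dimensional sites can obey the Reshetikhin condition and have only finitely many.

\appendix
\section{Expansion of $G$ at low order\label{app}}

Put $u=x-y$ and write $\Rc=\exp(uh+u^2A+u^3B+O(u^4))$, where $h$, $A$ and $B$ are evaluated at $y$. Up to $O(u^3)$,
\begin{align*}
(\partial_x\Rc)\Rc^{-1}&=h+2uA+u^2\big(3B+\tfrac12[h,A]\big),\\
\Rc^{-1}\partial_x\Rc&=h+2uA+u^2\big(3B-\tfrac12[h,A]\big),\\
\Rc_2^{-1}h_1(x)\Rc_2&=h_1+u\big(h_1'+[h_1,h_2]\big)\\
&\qquad+u^2\big(\tfrac12h_1''+[h_1',h_2]+[h_1,A_2]-\tfrac12[h_2,[h_1,h_2]]\big),\\
\Rc_1h_2(x)\Rc_1^{-1}&=h_2+u\big(h_2'+[h_1,h_2]\big)\\
&\qquad+u^2\big(\tfrac12h_2''+[h_1,h_2']+[A_1,h_2]+\tfrac12[h_1,[h_1,h_2]]\big).
\end{align*}
Hence $Z^{(1)}=0$ and $Z^{(2)}=(h'-2A)_1-(h'-2A)_2$.
At order $u$, the system \eqref{eq:ode} reads $\Lambda_\II(h'-2A)=0$, so $A=\frac12h'$.
The terms in $u^2$ then give
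\[
Z^{(3)}=-\tfrac12K+Y_1-Y_2\qquad\text{with}\qquad Y=\tfrac12h''-3B\,.
\]

\end{document}
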